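\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\sM}{\mathsf M}
\newcommand{\sL}{\mathsf L}
\newcommand{\sU}{\mathsf U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The trace of super duality]{The trace of super duality and Brundan's polynomials for the queer Lie superalgebra}
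\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exchanging the even and odd coordinates of $\C^{n|n}$ defines an involution of $\gl(n|n)$. It is a finite-rank form of super duality, and its fixed points form the queer Lie superalgebra $\mf q(n)$. We determine the twining characters, for this involution, of all simple modules of integer weights in the full BGG category of $\gl(n|n)$. The answer is given by the canonical basis of type $B$ which Brundan proposed as the Kazhdan--Lusztig basis for $\mf q(n)$. For all $n$ and all weights, his polynomials are shown to record the traces of the involution on radical layers of parabolic Verma modules and on extension groups.
\end{abstract}

\maketitle

\section{Introduction}

Irreducible characters of classical Lie superalgebras are governed, in the known cases, by canonical bases. For $\gl(m|n)$ this was conjectured by Brundan \cite{Br1}. Super duality \cite{CL} proved parabolic cases of the conjecture, and its two-sided form, due to Cheng, Lam and Wang \cite{CLW1}, reached the full BGG category of $\gl(m|2)$. The conjecture was then proved in general in \cite{CLW2}, and again in \cite{BLW}, where the category was also shown to be Koszul. The ortho-symplectic case is treated in \cite{BW}.

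The queer Lie superalgebra has not followed this pattern. In \cite{Br2}, Brundan attached polynomials to the canonical basis in the $n$th tensor power of the natural module of $U_q(\mf b_\infty)$. He used this basis to compute the finite-dimensional irreducible characters of $\mf q(n)$, and conjectured that it controls the whole BGG category of integer weights. However, computations of Tsuchioka (see \cite{CKW,BD}) show that canonical bases of this kind can have negative coefficients, so they cannot record graded multiplicities in general. Later work replaces them by bases defined categorically, for which no elementary algorithm is known \cite{BD}. This leaves open what Brundan's polynomials compute.

The purpose of this paper is to answer that question. Let $\sigma$ be the involution of $\gl(n|n)$ which exchanges even and odd coordinates. Its fixed subalgebra is $\mf q(n)$. On polynomial representations it conjugates partitions, as super duality does, but it acts on the entire BGG category. The simple modules of integer weights which it fixes are indexed by $\Z^n$, like those of $\mf q(n)$. We prove in Theorem~\ref{thm:main} that Brundan's conjecture holds for these modules, with dimensions replaced by traces. Namely, the graded traces of $\sigma$ on the radical layers of parabolic Verma modules, and on the extension groups which define Kazhdan--Lusztig polynomials, are his two families of polynomials in the variable $\sqrt{-1}\,q$. There is no restriction on $n$ or on the weights. As an application, Theorem~\ref{thm:character} solves the twining character problem for $\sigma$ in the full BGG category of integer weights. Corollary~\ref{cor:bound} bounds each of Brundan's coefficients by a multiplicity for $\gl(n|n)$, and shows that the two are congruent modulo $2$.

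Traces of automorphisms have long been used to pass from simply-laced to other types. Twining characters go back to Jantzen \cite{Ja}, and Lusztig obtained canonical bases of non-symmetric type by folding \cite{Lu}; see \cite{Mc,El,BER} for categorical versions. Our folded translation functors follow Lusztig's idea. The substitution $q\mapsto\sqrt{-1}\,q$ also occurs in \cite{CFLW}, and our twining characters resemble the supercharacters of \cite{GSS}.

Two difficulties are particular to the present case. First, $\sigma$ preserves no Borel subalgebra, so we work with a parabolic subalgebra whose Levi factor is $\gl(1|1)^n$. Secondly, the grading of \cite{BLW} is not constructed in a $\sigma$-equivariant way. We avoid lifting $\sigma$ to the graded category by showing that a folded translate of a simple module has a simple head, which makes its grading filtration intrinsic. The results of \cite{BLW}, \cite{CR} and \cite[\S2]{Br2} that we use are stated below.

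We stress that we do not determine the irreducible characters of $\mf q(n)$ itself, and that we treat only integer weights.

All vector spaces are over $\C$. We write $\iota=\sqrt{-1}$, and $\sqrt c=\iota\sqrt{|c|}$ for $c<0$. The parity of a homogeneous vector or map $w$ is $|w|$, and $\delta_1,\dots,\delta_n$ is the standard basis of $\Z^n$.

\section{The parity involution of $\gl(n|n)$}\label{sec:sigma}

In this section we classify the simple modules fixed by $\sigma$ and normalize the action of $\sigma$ on them.

\subsection{The BGG category}

Let $V=V_1\oplus\dots\oplus V_n$, where $V_k$ has an even basis vector $v_k$ and an odd basis vector $v_{\bar k}$. Order the indices by $1<\bar1<2<\bar2<\cdots$. Let $\mf g=\gl(V)$, with matrix units $e_{rs}$ and upper triangular Borel subalgebra $\mf b$. Let $\mf p=\mf l\oplus\mf u$ be the standard parabolic subalgebra with $\mf l=\bigoplus_k\gl(V_k)$, and let $\mf u_-$ be the opposite nilradical. Let $J$ exchange $v_k$ and $v_{\bar k}$ for all $k$, and put $\sigma(x)=JxJ$. This involution preserves $\mf l$ and $\mf p$.

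Let $\OO$ be the category of finitely generated, locally $\mf b$-finite weight modules whose weights $\la=(\la_1,\la_{\bar1},\dots,\la_n,\la_{\bar n})$ lie in $\Z^{2n}$. A vector of weight $\la$ is given the parity $\sum_k\la_{\bar k}$. The same conventions apply to finite-dimensional $\mf l$-modules. We write $\Ind$ for induction from $\mf p$ to $\mf g$.

Let $Y(\la)$ be the simple $\mf l$-module of highest weight $\la$, and let $\Delta(\la)=\Ind Y(\la)$. Let $L(\la)$ be its simple quotient, $P(\la)$ the projective cover of $L(\la)$, and $M(\la)$ the Verma module for $\mf b$. The anti-automorphism $e_{rs}\mapsto e_{sr}$ of the associative algebra $U(\mf g)$ gives a duality $N\mapsto N^\vee$ which fixes the simple modules. It satisfies $(N_1\otimes N_2)^\vee=N_1^\vee\otimes N_2^\vee$, with no signs. Put $\nabla(\la)=\Delta(\la)^\vee$.

The center of $\mf l$ acts on $Y(\la)$ through the \emph{charge} $c(\la)=(\la_k+\la_{\bar k})_k\in\Z^n$. We compare charges in the dominance order, generated by the vectors $\delta_k-\delta_l$ with $k<l$. The usual argument with $\mf u_-$-homology gives
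\begin{equation}\label{eq:ext}
\begin{gathered}
\Ext^j_\OO(\Ind Y,\nabla(\mu))=\Ext^j_{\mf l}(Y,Y(\mu)),\\
\Ext^j_\OO(L(\la),\nabla(\mu))=0\quad\text{unless } c(\mu)\le c(\la).
\end{gathered}
\end{equation}
Here $\Ext_{\mf l}$ is taken among weight modules.

\subsection{$\sigma$-structures}

A \emph{$\sigma$-structure} on a module $N$ is a linear bijection $\vp$ such that $\vp(xw)=\sigma(x)\vp(w)$. We may always assume that the identity matrix acts on $N$ by a scalar $c$. Then $\vp$ is homogeneous of parity $c \bmod 2$. For example, $J$ is an odd $\sigma$-structure on $V$. The transpose $\vp^{\mathrm T}$ is a $\sigma$-structure on $N^\vee$. Inner and outer tensor products carry the $\sigma$-structure
\begin{equation}\label{eq:tensor}
(\vp_1\otimes\vp_2)(w_1\otimes w_2)=(-1)^{|\vp_1||w_2|}\vp_1w_1\otimes\vp_2w_2 .
\end{equation}
This product is associative. Let $s$ be the super flip and let $\epsilon=(-1)^{|\vp_1||\vp_2|}$. One checks directly that
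\begin{equation}\label{eq:signs}
\begin{gathered}
(\vp_1\otimes\vp_2)^2=\epsilon\,\vp_1^2\otimes\vp_2^2,\qquad
(\vp_1\otimes\vp_2)^{\mathrm T}=\epsilon\,\vp_1^{\mathrm T}\otimes\vp_2^{\mathrm T},\\
s(\vp_1\otimes\vp_2)=\epsilon\,(\vp_2\otimes\vp_1)s .
\end{gathered}
\end{equation}

Suppose first that $n=1$. Put $x=e_{1\bar1}$ and $y=e_{\bar11}$, which are exchanged by $\sigma$. A simple module of charge $c=0$ is one-dimensional. A simple module of charge $c\ne0$ is projective, with basis $w,yw$, where $xw=0$ and $xyw=cw$. Comparing weights, we find that the $\sigma$-stable simple modules are the trivial module $Y(0)$ and the modules $Y(a)$, $a\in\Z\setminus\{0\}$, of charge and highest weight
\[
c=c(a):=2a-\sgn a,\qquad \bigl(\tfrac{c+1}2,\tfrac{c-1}2\bigr).
\]
Put $c(0)=0$ and $\vp_0=1$. For $a\neq0$ put
\[
\vp_a(w)=yw/\sqrt c,\qquad \vp_a(yw)=\sqrt c\,w .
\]
Then $\vp_a^2=1$, and $\vp_a$ is self-adjoint for the contravariant form.

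Let $Q$ be the projective cover of $Y(0)$. Its radical layers are $Y(0)$, a sum of two one-dimensional modules exchanged by $\sigma$, and $Y(0)$. The socle is obtained by applying $yx$ to a generator, and $\sigma(yx)=-yx$ on $Q$. Hence
\begin{equation}\label{eq:Q}
\text{any $\sigma$-structure on $Q$ acts by opposite scalars on the head and the socle.}
\end{equation}

Now let $n$ be arbitrary. For $a\in\Z^n$ put $Y(a)=Y(a_1)\boxtimes\dots\boxtimes Y(a_n)$ and
\[
\vp_a=\mathsf s(a)\,\vp_{a_1}\otimes\dots\otimes\vp_{a_n},\qquad
\mathsf s(a)=(-1)^{\#\{l<k\,:\,|a_l|>|a_k|>0\}}.
\]
Write $\Delta(a)$, $L(a)$, $\nabla(a)$ for the corresponding $\mf g$-modules. Each inherits a $\sigma$-structure, again denoted by $\vp_a$; on $\nabla(a)$ it is the one that extends $\vp_a$ on the socle. Since $\sigma$ preserves $\mf p$, the $L(a)$ are exactly the $\sigma$-stable simple objects of $\OO$.

Let $z(a)$ be the number of zero entries of $a$, and put $\epsilon(a)=(-1)^{\binom{n-z(a)}2}$. By \eqref{eq:signs}, on $L(a)\cong L(a)^\vee$ we have
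\begin{equation}\label{eq:eps}
\vp_a^2=\epsilon(a),\qquad \vp_a^{\mathrm T}=\epsilon(a)\vp_a .
\end{equation}
We write $b\le a$ if $c(b)\le c(a)$, where $c(a)=(c(a_k))_k$. This is a partial order on $\Z^n$ with finite intervals.

\subsection{Traces}

Let $S$ be a semisimple module with a $\sigma$-structure $\vp$. We define $(S:L(b))_\sigma$ to be the trace of $g\mapsto\vp g\vp_b^{-1}$ on $\Hom(L(b),S)$. For a module of finite length we add these numbers over the radical layers. The result is additive on $\vp$-stable exact sequences. The numbers $(Y:Y(b))_\sigma$ are defined in the same way for $\mf l$-modules.

If $N$ and $N'$ carry $\sigma$-structures $\vp$ and $\vp'$, then $g\mapsto\vp'^{-1}g\vp$ acts on $\Hom(N,N')$, and hence on each $\Ext^j_\OO(N,N')$. We denote this operator by $\sigma$.

\section{Canonical bases of type $B$}\label{sec:B}

In this section we recall Brundan's polynomials from \cite[\S2]{Br2} and state the main theorem. Our variable $t$ is his $q^{-1}$.

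Let $\mathbb T$ be the $\C(t)$-vector space with basis $\sM_a$, $a\in\Z^n$. Put $\wt(a)=\sum_k\sgn(a_k)\varepsilon_{|a_k|}$, where $\varepsilon_1,\varepsilon_2,\dots$ are independent symbols. For $i\ge0$ and $m\in\Z$ put
\[
\eta_i(m)=\delta_{m,i}+\delta_{m,-i-1}-\delta_{m,i+1}-\delta_{m,-i}.
\]
The Chevalley generators $f_i$ of $U_q(\mf b_\infty)$ act by
\begin{equation}\label{eq:f}
f_i\sM_a=\sum_{k\,:\,a_k\in\{i,-i-1\}} t^{-2\sum_{l<k}\eta_i(a_l)}\,\gamma(a_k)\,\sM_{a+\delta_k},
\end{equation}
where $\gamma(-1)=t+t^{-1}$ and $\gamma(m)=1$ for $m\neq-1$. This formula also makes sense on arbitrary formal sums.

Let $\widehat{\mathbb T}$ consist of the formal sums supported in a finite union of sets $\{b: b\le a\}$. It has a bar involution with $\bar t=t^{-1}$, which commutes with the $f_i$ and sends $\sM_a$ to $\sM_a$ plus lower terms of the same weight. (Brundan's Bruhat order is contained in $\le$.) The dual canonical basis consists of the unique bar-invariant vectors
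\[
\sL_a\in\sM_a+\sum_{b<a}t\Z[t]\,\sM_b .
\]
Define polynomials by
\[
\sL_a=\sum_b l_{ab}(t)\sM_b,\qquad \sM_a=\sum_b d_{ab}(t)\sL_b .
\]
In the notation of \cite{Br2}, $l_{ab}(t)$ is $l_{b,a}$ evaluated at $t^{-1}$, and $d_{ab}(t)$ is the canonical basis coefficient $t_{-a,-b}$ evaluated at $t$.

\begin{thm}\label{thm:main}
For all $a,b\in\Z^n$ we have
\begin{align}
\sum_{j\ge0}q^j\bigl(\rad^j\Delta(a)/\rad^{j+1}\Delta(a):L(b)\bigr)_\sigma&=d_{ab}(\iota q),\label{eq:main1}\\
\sum_{j\ge0}(-q)^j\tr\bigl(\sigma,\Ext^j_\OO(L(a),\nabla(b))\bigr)&=\frac{l_{ab}(\iota q)}{(1-q^2)^{z(b)}}.\label{eq:main2}
\end{align}
\end{thm}

If $z(b)=0$, the space in \eqref{eq:main2} is $\Hom_{\mf l}(H_j(\mf u_-;L(a)),Y(b))$. Thus \eqref{eq:main2} is a trace version of the homological Kazhdan--Lusztig polynomials of \cite{CLW1}. The proof occupies the next three sections. From now on $t=\iota q$.

\section{The graded category}\label{sec:graded}

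In this section we recall the Koszul grading, and we explain how to take graded traces of a $\sigma$-structure which need not be homogeneous for it.

\subsection{Translation functors}

Let $\Omega=\sum_{r,s}(-1)^{|v_s|}e_{rs}\otimes e_{sr}$. For $j\in\Z$, let $F_jN$ be the generalized $j$-eigenspace of $\Omega$ on $V\otimes N$. Its biadjoint $E_j$ is a summand of $V^*\otimes-$.

Each $V_k$ has superdimension zero. Hence the Casimir element of $\mf g$ acts on $\Ind Y$ as that of $\mf l$ acts on $Y$. The module $V\otimes\Ind Y$ has a filtration with layers $\Ind(V_k\otimes Y)$, and it follows that $\Omega$ acts on the $k$th layer as the corresponding operator for $\gl(V_k)$. Therefore $F_j\Ind Y$ has layers $\Ind(F_j^{(k)}Y)$, where $F_j^{(k)}$ is the functor for the $k$th factor of $\mf l$. The same holds for $E_j$.

Introduce symbols $p_m$ and $w_m$ for $m\in\Z$. Attach to $M(\la)$ the monomial
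\[
p_{\la_1}\otimes w_{-\la_{\bar1}}\otimes\dots\otimes p_{\la_n}\otimes w_{-\la_{\bar n}} .
\]
Let $\dot f_j$ send $p_j\mapsto p_{j+1}$ and $w_{j+1}\mapsto w_j$, and kill the other symbols. Let $\dot e_j$ reverse these two moves. Let $h_j$ take the value $1$ on $p_j,w_{j+1}$, the value $-1$ on $p_{j+1},w_j$, and the value $0$ otherwise. We extend $h_j$ additively to monomials.

\begin{thm}[{\cite[Theorems A and B, \S\S2, 3, 5]{BLW}}]\label{thm:BLW}
\leavevmode
\begin{enumerate}
\item The functors $F_j,E_j$ define a categorical $\mf{sl}_\infty$-action on $\OO$. In particular $E_iF_j\cong F_jE_i$ for $i\ne j$, and $E_iE_j\cong E_jE_i$ for $|i-j|>1$. The numbers $h_j$ are constant on each block.
\item $\OO$ is equivalent to the category of finite-dimensional modules over a locally unital, positively graded algebra which is generated in degree one over a semisimple degree zero part. Each $M(\la)$ has a graded lift with a linear projective resolution.
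\item The graded category has a duality $\circledast$ fixing the simple modules. The functors $F_j$ have graded lifts which commute with $\circledast$ and act on the classes of graded Verma modules by
\begin{equation}\label{eq:FA}
x_1\otimes\dots\otimes x_{2n}\longmapsto\sum_k q^{-h_j(x_1)-\dots-h_j(x_{k-1})}\,x_1\otimes\dots\otimes\dot f_jx_k\otimes\dots\otimes x_{2n}.
\end{equation}
Up to shifts depending only on the block, the $E_j$ have graded lifts which are biadjoint to the $F_j$, commute with $\circledast$, and act by \eqref{eq:FA} with $\dot e_j$ in place of $\dot f_j$.
\end{enumerate}
\end{thm}

Here $q$ is the class of the shift $\langle1\rangle$, which raises degrees by one. We have shifted the lift of $F_j$ used in \cite{BLW}, by an amount depending on the block, to make it commute with $\circledast$.

For $n=1$, the module $Y(a)$ has monomial $p_a\otimes w_{1-a}$ if $a>0$, and $p_{a+1}\otimes w_{-a}$ if $a<0$. This gives the following list.
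\begin{enumerate}
\item[(a)] $F_0Y(-1)=Q$, with layers in degrees $-1,0,1$. Also $F_0Y(0)=Y(1)$, in degree $0$, and $F_0Y(a)=0$ for the other $a$.
\item[(b)] Let $i>0$. Then $F_{\pm i}Y(a)=0$ unless $a\in\{i,-i-1\}$. In that case $F_iY(a)$ and $F_{-i}Y(a)$ are non-isomorphic two-dimensional simple modules, and $F_iF_{-i}Y(a)=Y(a+1)$. All three lie in degree $0$.
\item[(c)] On $Y(a)$ we have $h_0=2\eta_0(a)$, and $h_i=h_{-i}=\eta_i(a)$ for $i>0$.
\end{enumerate}
The $E_j$ satisfy the analogues of (a) and (b), with $a$ lowered instead of raised. By (c), two modules $L(a)$ and $L(b)$ in the same block satisfy $\wt(a)=\wt(b)$.

\subsection{Parabolic Verma modules}

Given a graded module and a set of weights $\mu$, the sum of the images of all maps from the $P(\mu)$ is a graded submodule. We call it the \emph{image} of these projectives. If the set of simple modules $L(\mu)$ is $\sigma$-stable, then this submodule is preserved by every $\sigma$-structure. We write $\Ext_{\rm gr}$ for extensions in the graded category.

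\begin{lem}\label{lem:linear}
Each $\Delta(\la)$ has a graded lift with head in degree $0$, and
\[
\Ext^j_{\rm gr}(\Delta(\la),L(\mu)\langle e\rangle)=0\qquad\text{for } e\ne j.
\]
Its graded class is the tensor product of the graded classes of the $n$ factors of $Y(\la)$.
\end{lem}

\begin{proof}
For $S\subseteq\{1,\dots,n\}$, let $N_S(\la)$ be induced from the outer product of simple $\gl(V_k)$-modules for $k\in S$ and Verma modules for $k\notin S$. We prove the corresponding statements for $N_S(\la)$ by induction on $S$. The case $S=\emptyset$ is Theorem~\ref{thm:BLW}.

Let $k\notin S$ and $S'=S\cup\{k\}$. If $c(\la)_k\ne0$, then $N_{S'}(\la)=N_S(\la)$. Otherwise let $\alpha$ be the positive root of $\gl(V_k)$. There is an exact sequence
\[
0\to N_{S'}(\la-\alpha)\langle1\rangle\to N_S(\la)\to N_{S'}(\la)\to0 .
\]
Indeed, the submodule is the image of $P(\la-\alpha)$, so it is graded. Its head lies in degree $1$, because $\la-\alpha$ is a maximal weight of the radical of $N_S(\la)$. The vanishing now follows from the long exact sequence by induction on $j$. Iterating the sequence gives the statement about classes.
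\end{proof}

The module $\Delta(\la)$ is the largest quotient of $P(\la)$ whose radical has only composition factors of smaller charge. Hence $\Delta(\la)^\circledast$ is a graded lift of $\nabla(\la)$, and we use this lift.

\subsection{Graded traces}

A graded module $N$ with a $\sigma$-structure is called \emph{admissible} if the $\sigma$-structure preserves each submodule $N_{\ge e}$. We then write $N_e=N_{\ge e}/N_{>e}$. If $N$ is generated in a single degree, this filtration is the radical filtration, so $N$ is admissible for every $\sigma$-structure.

For graded modules $N,N'$ we grade $\Ext^j_\OO(N,N')$ by putting $\Ext^j_{\rm gr}(N,N'\langle e\rangle)$ in degree $e$. If both modules have $\sigma$-structures, we call the pair \emph{tame} when $\sigma$ preserves the part of degree $\le e$ for all $j$ and $e$. In that case we put
\[
\chi(N,N')=\sum_{j,e}(-1)^jq^e\tr\bigl(\sigma,\operatorname{gr}_e\Ext^j_\OO(N,N')\bigr).
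\]
In all cases below, Lemma~\ref{lem:linear} shows that this lies in $\C((q))$. Long exact sequences show that $\chi$ is additive when all three pairs involved are tame.

Call a graded module a \emph{pure layer} if it is a direct sum of modules $\nabla(\mu)\langle d\rangle$ with the same $d$.

\begin{lem}\label{lem:trace}
Let $N$ be admissible, and let $N'$ be a graded module with a $\sigma$-structure.
\begin{enumerate}
\item If $N'$ is a pure layer, then $(N,N')$ is tame.
\item Suppose that $N'$ has a finite filtration by graded submodules, stable under the $\sigma$-structure, with pure layers $N'_r$. If $(N,N')$ is tame, then $\chi(N,N')=\sum_r\chi(N,N'_r)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma~\ref{lem:linear} and duality, $\Ext^j(L(\la)\langle e\rangle,N')$ lies in degree $j+e-d$. Consider the exact sequence
\[
\Ext^j(N/N_{\ge e},N')\to\Ext^j(N,N')\to\Ext^j(N_{\ge e},N').
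\]
The first term lies in degrees $<j+e-d$, and the last in degrees $\ge j+e-d$. So the part of the middle term of degree $<j+e-d$ is the kernel of an equivariant map.

(2) The spectral sequence of the filtration is graded and $\sigma$-equivariant. By (1), $\sigma$ preserves the filtration by degree on the first page, and hence on every page. The alternating sum of graded traces is therefore the same on all pages. On the last page it equals $\chi(N,N')$, because $\sigma$ preserves both filtrations of the abutment.
\end{proof}

By \eqref{eq:ext}, $\Ext^*(\Delta(a),\nabla(b))$ vanishes for $a\ne b$. For $a=b$ it is a polynomial algebra on $z(b)$ generators of cohomological degree $2$. Each generator is the invariant symmetric form on the odd part of one factor $\gl(V_k)$, so it is fixed by $\sigma$. This algebra equals $\Ext^*(L(b),\nabla(b))$ by \eqref{eq:ext}, so its two gradings agree. Thus
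\[
\chi(\Delta(a),\nabla(b))=\delta_{ab}(1-q^2)^{-z(b)}.
\]
Whenever all the pairs $(N,\nabla(b))$ are tame, we define the formal sum
\[
[N]=\sum_b(1-q^2)^{z(b)}\chi(N,\nabla(b))\,\sM_b .
\]
Put $\ell_a=[L(a)]$. Then $[\Delta(a)]=\sM_a$. Two summands exchanged by a $\sigma$-structure contribute nothing to a trace. Hence, for admissible $N$,
\begin{equation}\label{eq:class}
[N]=\sum_{e,b}q^e\,(N_e:L(b))_\sigma\,\ell_b .
\end{equation}
Apply this to $N=\Delta(a)$ and invert the resulting unitriangular matrix. Since $\ell_a$ is supported on $\{b:b\le a\}$ by \eqref{eq:ext}, we obtain
\begin{equation}\label{eq:tri}
\ell_a\in\sM_a+\sum_{b<a,\ \wt(b)=\wt(a)}q\C[q]\,\sM_b .
\end{equation}
Both formulas of Theorem~\ref{thm:main} are now equivalent to the equalities $\ell_a=\sL_a$.

\section{Folded translation functors}\label{sec:fold}

In this section we realize the operators $f_i$ of type $B$ by functors on $\OO$. Put
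\[
\Phi_0=F_0,\quad\Psi_0=E_0,\qquad \Phi_i=F_iF_{-i},\quad\Psi_i=E_{-i}E_i\quad(i>0).
\]

\subsection{Compatibility with $\sigma$}

Let $\vp$ be a $\sigma$-structure on $N$. We have $(\sigma\otimes\sigma)\Omega=-\Omega$. Hence $J\otimes\vp$ anticommutes with $\Omega$ and maps $F_jN$ onto $F_{-j}N$. Let $\Phi_0\vp$ be its restriction to $F_0N$.

For $i>0$, the map $J\otimes J\otimes\vp$ sends $\Phi_iN$ onto $F_{-i}F_iN$. Let $s$ be the flip of the two copies of $V$, and let $\pr$ be the projection of $V\otimes V\otimes N$ onto $\Phi_iN$. Since the eigenvalues $i$ and $-i$ differ by more than $1$, the degenerate affine Hecke relations show that $\pr\circ s:F_{-i}F_iN\to\Phi_iN$ is an isomorphism. We put
\[
\Phi_i\vp=\pr\circ s\circ(J\otimes J\otimes\vp)\big|_{\Phi_iN}.
\]
These formulas come from natural isomorphisms between $\Phi_i$ and its twist by $\sigma$. By adjunction $\Psi_i$ also carries $\sigma$-structures to $\sigma$-structures, in such a way that
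\begin{equation}\label{eq:adj}
\Ext^j_\OO(\Phi_iN,N')\cong\Ext^j_\OO(N,\Psi_iN')
\end{equation}
is equivariant.

The operators $\Omega$, $s$, $\pr$ and $J$ are compatible with transposition. Therefore $(\Phi_iN)^\vee=\Phi_i(N^\vee)$, and \eqref{eq:signs} gives
\begin{equation}\label{eq:dual}
(\Phi_0\vp)^{\mathrm T}=(-1)^{|\vp|}\Phi_0(\vp^{\mathrm T}),\qquad
(\Phi_i\vp)^{\mathrm T}=\Phi_i(\vp^{\mathrm T})\quad(i>0).
\end{equation}
In the second formula two signs cancel. One comes from transposing $J\otimes J$, and the other from moving $s$ past it.

\subsection{Translation of simple modules}

For a simple module $L$, let $m_i(L)$ be the largest $m$ such that $E_i^mL\ne0$. We recall from \cite[Lemma 5.13, Proposition 5.20]{CR} that $E_iL$ and $F_iL$, when nonzero, have simple head and simple socle. Moreover, the socle of $E_iL$ has $m_i=m_i(L)-1$. Finally, for $m=m_i(L)$, the module $E_i^mL$ is a direct sum of $m!$ copies of one simple module.

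\begin{lem}\label{lem:head}
If $L$ is simple and $\Phi_iL\ne0$, then $\Phi_iL$ has simple head and simple socle.
\end{lem}

\begin{proof}
By duality it suffices to consider the head, and we may assume $i>0$. Put $j=-i$ and $m=m_i(L)$. Let $L'$ be simple, and let $X$ be the image of a nonzero element of
\[
\Hom(F_jL,E_iL')=\Hom(\Phi_iL,L').
\]
Then $X$ has a simple head $K$, which is the head of $F_jL$. It has a simple socle $K'$, which is the socle of $E_iL'$.

Since $E_i$ commutes with $F_j$, all composition factors of $F_jL$ have $m_i\le m$. Since $L$ embeds in $E_jK$ and $E_i$ commutes with $E_j$, we have $m_i(K)=m$. All composition factors of $E_iL'$ have $m_i\le m_i(L')-1=m_i(K')$. Both $K$ and $K'$ occur in both modules, so $m_i(K')=m$ and $m_i(L')=m+1$.

Thus $E_i^mX$ is a submodule of the semisimple module $E_i^{m+1}L'$. It is also a quotient of $F_jE_i^mL$, whose head has length at most $m!$. So $E_i^mX$ has length at most $m!$. Each composition factor of $X$ with $m_i=m$ contributes $m!$ to this length, so there is only one such factor. Hence $X=K=K'$.

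It follows that the Hom space is one-dimensional, and that $L'$ is the head of $F_iK$.
\end{proof}

Let $*$ be the automorphism of $\C(q)$ which fixes $\C$ and inverts $q$. Thus $t^*=-t^{-1}$.

\begin{prop}\label{prop:simple}
The module $\Phi_iL(a)$ is admissible. If $[\Phi_iL(a)]=\sum_bm_b\ell_b$, then
\[
m_b^*=\theta\,\epsilon(a)\epsilon(b)\,m_b ,
\]
where $\theta=\pm1$ depends only on $i$ and $\wt(a)$.
\end{prop}

\begin{proof}
We may assume that $N=\Phi_iL(a)$ is nonzero. By Lemma~\ref{lem:head}, its grading filtration is both its radical filtration and its socle filtration. In particular $N$ is admissible. Since $N^\circledast\cong N$, its degrees are symmetric about $0$. So the isomorphism $N\cong N^\vee$ identifies $N_e$ with $(N_{-e})^\vee$.

By \eqref{eq:dual} and \eqref{eq:eps}, the transpose of $\Phi_i\vp_a$ is $\theta\epsilon(a)\Phi_i\vp_a$, where $\theta=1$ for $i>0$ and $\theta=(-1)^{n-z(a)}$ for $i=0$. By \eqref{eq:eps} again, transposition multiplies $(\,\cdot:L(b))_\sigma$ by $\epsilon(b)$. Now apply \eqref{eq:class}.
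\end{proof}

\subsection{Translation of parabolic Verma modules}

\begin{lem}\label{lem:filt}
Let $\Theta$ be $\Phi_i$ or $\Psi_i$. Then $\Theta\Delta(a)$ has a finite filtration by graded submodules, stable under every $\sigma$-structure, in which each layer is of one of two kinds:
\begin{enumerate}
\item $\Delta(b)\langle d\rangle$ with $b\in\Z^n$;
\item $\Delta(\mu)\langle d\rangle\oplus\Delta(\mu')\langle d\rangle$, where the two summands are exchanged by every $\sigma$-structure.
\end{enumerate}
The same holds with $\nabla$ in place of $\Delta$.
\end{lem}

\begin{proof}
We treat $\Phi_i$; the argument for $\Psi_i$ is identical. The module is filtered by modules $\Ind Y$, where the $\mf l$-modules $Y$ have distinct charges. The terms of this \emph{charge filtration} are images of projectives, selected by their charges. So they are graded and stable. The shifts of the layers can be read from \eqref{eq:FA} and the last assertion of Lemma~\ref{lem:linear}.

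Let $i=0$. The $k$th layer is induced from $F_0^{(k)}Y(a)$. By (a) it is zero or of the first kind, unless $a_k=-1$. If $a_k=-1$, we refine it by the three layers of $Q$. This refinement is again given by images of projectives, and its middle layer is of the second kind.

Let $i>0$. By (b), a nonzero layer of charge $c(a)+2\delta_k$ is of the first kind. A nonzero layer of charge $c(a)+\delta_k+\delta_l$, with $k\neq l$, is induced from
\[
F_i^{(k)}F_{-i}^{(l)}Y(a)\ \oplus\ F_{-i}^{(k)}F_i^{(l)}Y(a).
\]
These two simple $\mf l$-modules lie in different blocks and are exchanged by $\sigma$. Their shifts are equal by (b) and (c), since $F_{\pm i}$ does not change $h_{\mp i}$.

The statement for $\nabla$ follows by applying $\circledast$. The terms of the dual filtration are again characterized by $\sigma$-stable sets of simple modules.
\end{proof}

The normalization of $\vp_a$ enters through the following calculation.

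\begin{lem}\label{lem:rankone}
Let $n=1$.
\begin{enumerate}
\item We have $\Phi_0\vp_0=\vp_1$. The map $\Phi_0\vp_{-1}$ acts by $-\iota$ on the head of $Q$.
\item Let $i>0$ and $\kappa=\sqrt{4i^2-1}/2i$. Then $\Phi_i\vp_i=\kappa\vp_{i+1}$ and $\Phi_i\vp_{-i-1}=-\kappa\vp_{-i}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $v=v_1$ and $\bar v=v_{\bar1}$.

(1) The first formula says that $J=\vp_1$. The highest vector $w$ of $Y(-1)$ is odd, so $(J\otimes\vp_{-1})(\bar v\otimes w)=\iota\,v\otimes yw$. In the head of $Q$ we have $v\otimes yw=-\bar v\otimes w$.

(2) Let $a\in\{i,-i-1\}$ and $c=c(a)$. Put $A=(c+1)/2$, so that $A=i$ or $A=-i$, respectively. The highest vectors of weight $(A+1,A)$ in $V\otimes V\otimes Y(a)$ are spanned by
\[
u_1=c\,(\bar v\otimes v+v\otimes\bar v)\otimes w-2\,v\otimes v\otimes yw,\qquad
u_2=(v\otimes\bar v-\bar v\otimes v)\otimes w .
\]
We have $su_1=u_1$ and $su_2=-u_2$. With $\psi=J\otimes J\otimes\vp_a$, formula \eqref{eq:tensor} gives
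\[
\psi u_1=-\sqrt c\;yu_2,\qquad \psi u_2=\frac{yu_1}{\sqrt c\,(c+2)} .
\]
Put $g=u_1-(c+2)u_2$ and $g'=u_1+cu_2$. Then
\[
\psi g=-\frac{yg'}{\sqrt c},\qquad \psi g'=\frac{\sqrt c}{c+2}\,yg,\qquad
sg'\equiv\frac{c}{c+1}\,g\ \ (\mathrm{mod}\ g'),\qquad sg\equiv\frac{c+2}{c+1}\,g'\ \ (\mathrm{mod}\ g).
\]
Also $g=2(c+1)\,\bar v\otimes(v\otimes w)-2\,v\otimes y(v\otimes w)$, and $v\otimes w\in F_AY(a)$. So $g$ generates $F_{-A}F_AY(a)$, and $g'$ generates $F_AF_{-A}Y(a)$.

For $a=i$, the module $\Phi_iY(a)$ is generated by $g'$, and $\Phi_i\vp_a$ sends $g'$ to $\frac{\sqrt c}{c+1}yg'$. For $a=-i-1$, it is generated by $g$, which is sent to $-\frac{\sqrt c}{c+1}yg$. The ratio to $\vp_{a+1}$ is therefore $\sqrt c\sqrt{c+2}/(c+1)$ with $c=2i-1$ in the first case. In the second case it is $-\sqrt c\sqrt{c+2}/(c+1)$ with $c=-2i-1$. These numbers are $\kappa$ and $-\kappa$.
\end{proof}

\begin{prop}\label{prop:verma}
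The pairs $(\Phi_i\Delta(a),\nabla(b))$ are tame, and $[\Phi_i\Delta(a)]=\zeta f_i\sM_a$. Here $\zeta\in\C^\times$ depends only on $i$ and $\wt(a)$.
\end{prop}

\begin{proof}
Each layer of the charge filtration is generated in a single degree, so it is admissible. By \eqref{eq:ext}, only the layer of charge $c(b)$ has extensions with $\nabla(b)$. This proves tameness, and shows that $[\Phi_i\Delta(a)]$ is the sum of the classes of the layers.

Layers of the second kind contribute zero. The others correspond to the indices $k$ with $a_k\in\{i,-i-1\}$. Fix such a $k$, and put
\[
a'=a+\delta_k,\qquad r=\sum_{l<k}\eta_i(a_l).
\]
By \eqref{eq:FA} and (c), this layer is shifted by $-2r$ relative to the case $n=1$. Note that $(-1)^rq^{-2r}=t^{-2r}$.

Let $i=0$. Moving $V_k$ past the first $k-1$ factors of $Y(a)$ gives the sign $(-1)^{\#\{l<k\,:\,a_l\ne0\}}$, by \eqref{eq:signs}. Also
\[
\mathsf s(a)\mathsf s(a')=(-1)^{\#\{l<k\,:\,|a_l|>1\}} .
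\]
The product of these two signs is $(-1)^r$. By Lemma~\ref{lem:rankone} and \eqref{eq:Q}, the $k$th factor contributes $1$ if $a_k=0$. If $a_k=-1$, it contributes $-\iota(q^{-1}-q)=t+t^{-1}$. This is \eqref{eq:f}, with $\zeta=1$.

Let $i>0$. Moving $V_k\otimes V_k$ gives no sign. Put $n_i=\#\{l:|a_l|=i\}$; its parity is determined by $\wt(a)$. We have
\[
\mathsf s(a)\mathsf s(a')=(-1)^{\#\{l<k\,:\,|a_l|=i+1\}+\#\{l>k\,:\,|a_l|=i\}}
=(-1)^{r+\#\{l\ne k\,:\,|a_l|=i\}} .
\]
This is $(-1)^{r+n_i-1}$ if $a_k=i$, and $(-1)^{r+n_i}$ if $a_k=-i-1$. By Lemma~\ref{lem:rankone}, the layer contributes $(-1)^{n_i-1}\kappa\,t^{-2r}\sM_{a'}$ in both cases. This is \eqref{eq:f}, with $\zeta=(-1)^{n_i-1}\kappa$.
\end{proof}

\begin{prop}\label{prop:commute}
With the same constant $\zeta$, we have $[\Phi_iL(a)]=\zeta f_i\ell_a$.
\end{prop}

\begin{proof}
Let $N$ be admissible, and suppose that all the pairs $(\Phi_iN,\nabla(b))$ are tame. Apply \eqref{eq:adj}, and then Lemma~\ref{lem:trace}(2) to the filtration of $\Psi_i\nabla(b)$ in Lemma~\ref{lem:filt}. Layers of the second kind contribute zero. On a layer $\nabla(b')\langle d\rangle$, the $\sigma$-structure is a scalar multiple of $\vp_{b'}$. Hence $\chi(\Phi_iN,\nabla(b))$ is a finite linear combination of the series $\chi(N,\nabla(b'))$, with coefficients independent of $N$.

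In other words, $[\Phi_iN]=T[N]$ for a fixed matrix $T$ with finitely many nonzero entries in each row. Taking $N=\Delta(a)$, Proposition~\ref{prop:verma} shows that $T=\zeta f_i$ on each weight space. By Proposition~\ref{prop:simple} we may also take $N=L(a)$.
\end{proof}

\section{Identification of the Kazhdan--Lusztig polynomials}\label{sec:proof}

In this section we prove that $\ell_a=\sL_a$. We start with a spanning set of monomial vectors; compare \cite[\S2]{BD} for type $C$.

\begin{lem}\label{lem:monomial}
For each $a\in\Z^n$ there are $a^\circ\in\Z^n$ and a product $X$ of operators $f_i$ with the following properties. First, $\sM_{a^\circ}=\sL_{a^\circ}=\ell_{a^\circ}$. Secondly, for some $m\geq0$,
\[
\sU_a:=X\sM_{a^\circ}\in(t+t^{-1})^m\sM_a+\sum_{b<a}\Z[t,t^{-1}]\,\sM_b .
\]
\end{lem}

\begin{proof}
Choose $R\ge\max_k|a_k|$ and put $a^\circ=(-R-n,\dots,-R-1)$. Every tuple of the same weight is a permutation of $a^\circ$, and $a^\circ$ is the smallest of these. This gives the first property.

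Raise the $n$th entry one step at a time until it equals $a_n$. Then do the same with the $(n-1)$st entry, and so on. To raise an entry from $e$ to $e+1$, apply $f_e$ if $e\ge0$, and $f_{-e-1}$ if $e<0$. While the $k$th entry is being raised, the entries to its left are too negative to be moved or to contribute a power of $t$.

Consider the terms of the result. The term in which every operator acts on the intended entry is $(t+t^{-1})^m\sM_a$, where $m=\#\{k:a_k\ge0\}$. In any other term, some operator acts further to the right. It adds the same amount of charge in a later position, so the term is strictly lower.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\mathsf e(a)=(-1)^{\#\{k\,:\,a_k<0\}}$. By Lemma~\ref{lem:monomial}, the $\sU_a$ form a triangular basis of $\widehat{\mathbb T}$, and they are bar-invariant. All maps below are extended to infinite sums by triangularity.

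Let $D$ be the semilinear map with $t\mapsto-t$ and $\sM_a\mapsto\mathsf e(a)\sM_a$. By \eqref{eq:f} it commutes with every $f_i$. So $D\sU_a=\pm\sU_a$, and therefore $D$ commutes with the bar involution. The uniqueness of $\sL_a$ gives $D\sL_a=\mathsf e(a)\sL_a$. Hence the map $\psi'(u)=D(\bar u)$ is semilinear for $*$, and
\[
\psi'(\sL_a)=\mathsf e(a)\sL_a,\qquad\psi'(\sU_a)=\pm\sU_a .
\]

Let $\psi$ be the $*$-semilinear map with $\psi(\ell_a)=\mathsf e(a)\ell_a$. On a fixed weight space, the number of positive entries minus the number of negative entries is constant. So one more negative entry means two more nonzero entries, which changes the sign of $\epsilon$. Thus $\epsilon(a)/\mathsf e(a)$ depends only on $\wt(a)$. Propositions~\ref{prop:simple} and \ref{prop:commute} now show that
\[
\psi f_i\ell_a=\pm f_i\psi\ell_a,
\]
with a sign depending only on $i$ and $\wt(a)$. Each $f_i\ell_a$ is a finite combination of the $\ell_b$. By induction on the length of $X$, we get $\psi(\sU_a)=\pm\sU_a$.

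Both $\psi$ and $\psi'$ send $\sM_a$ to $\mathsf e(a)\sM_a$ plus lower terms. Comparing leading coefficients shows that they have the same eigenvalue on each $\sU_a$. Hence $\psi=\psi'$.

Finally, let $u=\ell_a-\sL_a$. Then $\psi u=\mathsf e(a)u$, and all coefficients of $u$ lie in $t\C[t]$ by \eqref{eq:tri}. Suppose that $u\ne0$. Let $p$ be the coefficient of $\sM_b$, where $b$ is maximal in the support of $u$. Then $p^*=\pm p$, which is impossible for a nonzero $p\in t\C[t]$. So $\ell_a=\sL_a$.

Formula \eqref{eq:main2} now follows from the definition of $\ell_a$ and Lemma~\ref{lem:linear}. Formula \eqref{eq:main1} follows from \eqref{eq:class} applied to $\Delta(a)$.
\end{proof}

\section{Twining character formula}\label{sec:char}

In this section we specialize Theorem~\ref{thm:main} at $q=1$, and we record some consequences for Brundan's polynomials.

\subsection{The character formula}

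Introduce anticommuting variables $\xi_k^{(m)}$, for $1\le k\le n$ and $m\in\Z\setminus\{0\}$, subject to $\xi_k^{(m)}\xi_k^{(m')}=0$. Put $\xi_k^{(0)}=1$ and
\[
e^b=\mathsf s(b)\,\xi_1^{(b_1)}\cdots\xi_n^{(b_n)} .
\]
A module $N\in\OO$ is the direct sum of finite-dimensional $\mf l$-modules $N^c$, one for each charge $c$. If $N$ has a $\sigma$-structure, its \emph{twining character} is
\[
\ch_\sigma N=\sum_b\bigl(N^{c(b)}:Y(b)\bigr)_\sigma\,e^b .
\]

\begin{thm}\label{thm:character}
For every $a\in\Z^n$,
\[
\ch_\sigma L(a)=\Bigl(\sum_{b\le a}l_{ab}(\iota)\,e^b\Bigr)\prod_{k<l}\Bigl(1+\iota\sum_{m\ge1}\xi_k^{(-m)}\xi_l^{(m)}\Bigr).
\]
\end{thm}

\begin{proof}
Put $q=1$ in \eqref{eq:main1} and invert. This gives
\begin{equation}\label{eq:inv}
\ch_\sigma L(a)=\sum_bl_{ab}(\iota)\ch_\sigma\Delta(b).
\end{equation}

Next we show that $\ch_\sigma$ is multiplicative on $\mf l$-modules. The signs agree by \eqref{eq:signs}. For $n=1$ and $m,m'\ne0$, the module $Y(m)\otimes Y(m')$ has even charge. If this charge is nonzero, there is no $\sigma$-stable composition factor. If it is zero, the module is $Q$, and \eqref{eq:Q} applies. In both cases the twining character vanishes, as required.

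By the PBW theorem, $\Delta(b)\cong\bigotimes_{k<l}S(V_l\otimes V_k^*)\otimes Y(b)$, compatibly with $\mf l$ and $\sigma$. By considering charges, the factor indexed by $k<l$ has twining character
\[
1+\sum_{m\ge1}\beta_m\,\xi_k^{(-m)}\xi_l^{(m)},
\]
where the constants $\beta_m$ do not depend on $k$, $l$ or $n$.

To find them, take $n=2$. Then $\ch_\sigma\Delta(-m,m)=e^{(-m,m)}$. The formulas for $n=2$ in \cite[\S2]{Br2} give
\[
\sL_{(0,0)}=\sM_{(0,0)}+\sum_{m\ge1}(-1)^mt^{2m-1}\sM_{(-m,m)} .
\]
At $t=\iota$ every coefficient in the sum is $-\iota$. Since $L(0,0)$ is the trivial module, \eqref{eq:inv} yields $\beta_m=\iota$.
\end{proof}

\begin{rem}
For $n=2$ one has, by \cite[\S2]{Br2},
\[
\sM_{(1,-1)}=\sL_{(1,-1)}+(t+t^3)\sL_{(0,0)}+t^2\sL_{(-2,2)}+t^4\sL_{(-1,1)} .
\]
So the trivial module occurs in the first and third radical layers of $\Delta(1,-1)$, with traces $\iota$ and $-\iota$. Theorem~\ref{thm:character} gives $\ch_\sigma L(1,-1)=e^{(1,-1)}-e^{(-1,1)}$. This can be checked directly, since $L(1,-1)$ is the adjoint module $\mf{psl}(2|2)$.
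\end{rem}

\subsection{The coefficients of Brundan's polynomials}

The first part of the next corollary explains how negative coefficients arise. The second part consists of two finiteness statements conjectured in \cite[\S2]{Br2}.

\begin{cor}\label{cor:bound}
Write $d_{ab}(t)=\sum_jd^{\,j}_{ab}t^j$, and let $m^j_{ab}$ be the multiplicity of $L(b)$ in $\rad^j\Delta(a)/\rad^{j+1}\Delta(a)$.
\begin{enumerate}
\item We have $|d^{\,j}_{ab}|\le m^j_{ab}$ and $d^{\,j}_{ab}\equiv m^j_{ab}\pmod 2$.
\item Each row and each column of the matrix $(d_{ab})$ has finitely many nonzero entries.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, $\iota^jd^{\,j}_{ab}$ is the trace of an operator on a space of dimension $m^j_{ab}$. By \eqref{eq:eps}, the square of this operator is $\epsilon(a)\epsilon(b)=\pm1$. So $d^{\,j}_{ab}$ is, up to sign, the difference of the dimensions of its two eigenspaces. This proves (1).

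The rows are finite because $\Delta(a)$ has finite length. The columns are finite because $\Delta(a)$ is a quotient of a Verma module, and $L(b)$ occurs in only finitely many Verma modules by BGG reciprocity.
\end{proof}

\begin{rem}
For weights in $\frac12+\Z$ one expects the canonical basis of type $C$ from \cite{CKW} to play the same role. There $\sigma$ exchanges two adjacent nodes of the Dynkin diagram of $\mf{sl}_\infty$. The proof of Lemma~\ref{lem:head} then does not apply, and we leave this case open.
\end{rem}

\begin{thebibliography}{CFLW}

\bibitem[BW]{BW} H.~Bao and W.~Wang, {\em A new approach to Kazhdan--Lusztig theory of type $B$ via quantum symmetric pairs}, Ast\'erisque {\bf 402} (2018).

\bibitem[BER]{BER} E.~Bodish, B.~Elias and D.~E.~V.~Rose, {\em Spin link homology}, arXiv:2407.00189.

\bibitem[Br1]{Br1} J.~Brundan, {\em Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\gl(m|n)$}, J.~Amer.~Math.~Soc. {\bf 16} (2003), 185--231.

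\bibitem[Br2]{Br2} J.~Brundan, {\em Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\mf q(n)$}, Adv.~Math. {\bf 182} (2004), 28--77.

\bibitem[BD]{BD} J.~Brundan and N.~Davidson, {\em Type $C$ blocks of super category $\OO$}, arXiv:1702.05055.

\bibitem[BLW]{BLW} J.~Brundan, I.~Losev and B.~Webster, {\em Tensor product categorifications and the super Kazhdan--Lusztig conjecture}, Int.~Math.~Res.~Not. (2017), no.~20, 6329--6410.

\bibitem[CKW]{CKW} S.-J.~Cheng, J.-H.~Kwon and W.~Wang, {\em Character formulae for queer Lie superalgebras and canonical bases of types $A/C$}, Commun.~Math.~Phys. {\bf 352} (2017), 1091--1119.

\bibitem[CL]{CL} S.-J.~Cheng and N.~Lam, {\em Irreducible characters of general linear superalgebra and super duality}, Commun.~Math.~Phys. {\bf 298} (2010), 645--672.

\bibitem[CLW1]{CLW1} S.-J.~Cheng, N.~Lam and W.~Wang, {\em Super duality for general linear Lie superalgebras and applications}, Proc.~Sympos.~Pure Math. {\bf 86} (2012), 113--136.

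\bibitem[CLW2]{CLW2} S.-J.~Cheng, N.~Lam and W.~Wang, {\em The Brundan--Kazhdan--Lusztig conjecture for general linear Lie superalgebras}, Duke Math.~J. {\bf 164} (2015), 617--695.

\bibitem[CR]{CR} J.~Chuang and R.~Rouquier, {\em Derived equivalences for symmetric groups and $\mf{sl}_2$-categorification}, Ann.~of Math. {\bf 167} (2008), 245--298.

\bibitem[CFLW]{CFLW} S.~Clark, Z.~Fan, Y.~Li and W.~Wang, {\em Quantum supergroups III. Twistors}, Commun.~Math.~Phys. {\bf 332} (2014), 415--436.

\bibitem[El]{El} B.~Elias, {\em Folding with Soergel bimodules}, arXiv:1602.08449.

\bibitem[GSS]{GSS} M.~Gorelik, V.~Serganova and A.~Sherman, {\em On the Grothendieck ring of a quasireductive Lie superalgebra}, preprint, 2022.

\bibitem[Ja]{Ja} J.~C.~Jantzen, {\em Darstellungen halbeinfacher algebraischer Gruppen und zugeordnete kontravariante Formen}, Bonner Math.~Schriften {\bf 67} (1973).

\bibitem[Lu]{Lu} G.~Lusztig, {\em Introduction to quantum groups}, Progress in Math. {\bf 110}, Birkh\"auser, 1993.

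\bibitem[Mc]{Mc} P.~J.~McNamara, {\em Folding KLR algebras}, arXiv:1603.05768.

\end{thebibliography}

\end{document}
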